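# Sharp rates for regularity testing and adaptive confidence sets in $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gaussian white noise we determine, up to constants, the minimax $L_p$-separation rate for testing a $B^s_{p,\infty}$ ball against a $B^t_{p,\infty}$ ball, for all $1\le p<\infty$ and all $0<t<s$. We deduce a necessary and sufficient condition for honest adaptive $L_p$ confidence sets to exist, and construct one confidence ball whose radius is optimal for every $s$. This answers two questions of Carpentier (2013). Her conjectured testing rate is too large by a power of $\log n$. Her existence theorem extends to all smoothness levels exactly when $p$ is an even integer. The main tool is the sharp rate for tolerant testing of an $\ell_p$ ball of arbitrary radius.

## 1. Setting and previous results

We observe $dY=f\,dx+n^{-1/2}dW$ on $[0,1]$. Let $\{\psi_{li}:l\ge0,\ 1\le i\le d_l\}$, with $d_l\asymp2^l$, be an orthonormal wavelet basis whose level $0$ consists of the scaling functions. We use two standard properties, which hold for the Haar and Cohen–Daubechies–Vial [9] bases.

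* **(W1)** $|\psi_{li}|\le C2^{l/2}\mathbf 1_{I_{li}}$ for intervals with $|I_{li}|\le C2^{-l}$ and $\sum_i\mathbf 1_{I_{li}}\le C$.
* **(W2)** The projections $\Pi_j$ onto the levels $l\le j$ are uniformly bounded on $L_p$.

Fix $1\le p<\infty$, $B>0$ and $0<t<s$. As in [7], put

$$\Sigma(s)=\Big\{\sum_{l,i}a_{li}\psi_{li}:\ 2^{l(1/2-1/p)}\|a_{l\cdot}\|_{\ell_p}\le B2^{-ls}\text{ for all }l\Big\},$$

$$\tilde\Sigma(t,\rho)=\{f\in\Sigma(t):\operatorname{dist}_p(f,\Sigma(s))\ge\rho\},$$

where $\operatorname{dist}_p$ is the $L_p$ distance. For $\alpha\in(0,1)$, let $\rho_n^*$ be the infimum of the $\rho$ for which some test of $\Sigma(s)$ against $\tilde\Sigma(t,\rho)$ has maximal type I error plus maximal type II error at most $\alpha$.

The radius $|C_n|$ of a confidence set is the infimum of the radii of the $L_p$ balls containing it. The set is *honest* over $\mathcal P$ if $\mathbb P_f(f\in C_n)\ge1-\alpha$ for all $f\in\mathcal P$. It is *adaptive* for $I\subset[t,s]$ if, for a single constant $C$,

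$$\mathbb P_f\big(|C_n|>Cn^{-u/(2u+1)}\big)\le\alpha\qquad(u\in I,\ f\in\mathcal P\cap\Sigma(u)).$$

All statements are for sufficiently large $n$. Our lower bounds use finite wavelet sums, so the results also hold if the balls are intersected with $L_2$.

### What was known

For $p\ge2$ and $s>t\ge1/2$, Carpentier [7] proved

$$n^{-t/(2t+1-1/p)}\lesssim\rho_n^*\lesssim n^{-t/(2t+1-1/p)}+n^{-s/(2s+1)}.\tag{1}$$

The lower bound is Ingster's detection rate [15]. She deduced that, in this range, honest adaptive sets over $\Sigma(t)$ exist if and only if $t\ge s(1-1/p)$. She remarked without proof that the lower bound in (1) is sharp for even $p$, and left two questions open.

1. Is the upper bound in (1) sharp when $p$ is not an even integer? She conjectured that it is.
2. Do the results extend to smoothness below $1/2$?

For $p=2$, the rate $\rho_n^*\asymp n^{-t/(2t+1/2)}$ is proved in [8], and in [11] for Sobolev balls. Confidence sets in $L_2$ are treated in [3, 4, 16, 20], with recent extensions to other models in [1, 18]. The case $p=\infty$ is treated in [13].

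For non-even $p$, Han, Jiao and Mukherjee [12], following [19] and [5], showed that $\|f\|_p$ is estimated over a $B^s_{p,\infty}$ ball at the rate $(n\log n)^{-s/(2s+1)}$. Sequence versions are in [10].

Testing an $\ell_p$ ball in $\mathbb R^d$ ("tolerant testing") was studied for small radii by Ingster [14]. Kania, Manole, Wasserman and Balakrishnan [17], building on [6], found the rate for $p=1$ up to polylogarithmic factors and also studied other $\ell_p$ norms.

To my knowledge, (1) has remained the best bound on $\rho_n^*$ for $2<p<\infty$.

## 2. Main results

Write $\bar p=\max(p,2)$ and $0^0=1$. "Non-even" means not an even integer. For non-even $p$, let $k\ge0$ be the even integer with $k<p<k+2$, and set

$$q=k+2,\qquad \beta=\frac{p-k}2,\qquad s_p=\frac{\beta(1-\beta)}{k+2\beta^2},\qquad \omega=\frac{2k(1-\beta)}\beta,$$

$$\zeta=\min\Big\{\frac1p,\frac{1+\omega(s-t)}q\Big\},\qquad p_s=\max\{p,\ q-\omega s\},$$

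$$\varepsilon_n=\begin{cases}(n\log n)^{-s/(2s+1)},&s>s_p,\\[2pt] (n\log n)^{-s/(2s+1)}(\log n)^{1/\bar p},&s=s_p,\\[2pt] (n\log n)^{-t/(2t+1-(s-t)/s_p)},&s<s_p.\end{cases}$$

For even $p$ set $s_p=0$, $\zeta=1/p$, $p_s=p$ and $\varepsilon_n=0$.

**Theorem 1 (testing).** For all $1\le p<\infty$, $0<t<s$ and $\alpha\in(0,1)$,

$$\rho_n^*\asymp\rho_n:=n^{-t/(2t+1-\zeta)}+\varepsilon_n .$$

**Theorem 2 (confidence sets).** Let $1\le p<\infty$, $t>0$ and $0<\alpha<1/3$.

**(a)** There is a confidence ball, honest over $\Sigma(t)$ and not depending on $s$, with the following properties. Its radius is always $O(n^{-t/(2t+1)})$. For every $s>t$, its radius is $O(n^{-s/(2s+1)}+\rho_n)$ with probability at least $1-\alpha$, uniformly over $\Sigma(s)$. No set honest over $\Sigma(t)$ improves the latter order for any $s$.

**(b)** A set honest over $\Sigma(t)$ and adaptive for $\{t,s\}$ exists if and only if

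$$s>s_p\quad\text{and}\quad t\ge s(1-1/p_s).\tag{2}$$

If (2) holds and $t>s_p$, the ball in (a) is adaptive for the whole interval $[t,s]$.

**(c)** If (2) fails, sets that are honest and adaptive for $\{t,s\}$ exist over $\Sigma(s)\cup\tilde\Sigma(t,C\rho_n)$ for large $C$. They do not exist over $\Sigma(s)\cup\tilde\Sigma(t,c\rho_n)$ for small $c>0$.

These theorems have the following new consequences.

* **The conjecture in [7] is false.** For non-even $p>2$, $t\ge1/2$ and $t>s(1-1/p)$, the rate is $(n\log n)^{-s/(2s+1)}$. Neither side of (1) is sharp.
* **The parity of $p$ matters for confidence sets.** For even $p$, the condition $t\ge s(1-1/p)$ is correct for all $t>0$. For non-even $p$ and $s\le s_p$, adaptation is impossible however close $t$ is to $s$.
* **There is a second transition for non-even $p>2$.** We have $p_s>p$ exactly when $s<\beta/k$. For example, when $p=3$, condition (2) reads $s>1/10$ and $t\ge s(1-1/\max\{3,4-4s\})$.
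* **The range $1\le p<2$ is settled.** There (2) reads $1/p-1/2<s\le2t$.

The proofs rest on a finite-dimensional result. Let $X\sim N(\theta,I_d)$ and use the normalised norms $|\theta|_u=(d^{-1}\sum_i|\theta_i|^u)^{1/u}$. Let $R_*(d,r)$ be the infimum of the $R$ for which $|\theta|_p\le r$ can be tested against $|\theta|_p\ge R$ with total error at most $\alpha$. Put

$$h_d=(\log ed)^{-1/2},\qquad L=L(d,r)=\log(e+\sqrt d\,r^p),$$

$$\Gamma(d,r)^p=\begin{cases}d^{-1/2},&p\text{ even},\\ (r^k+d^{-1/2})^{1-\beta}\,(r^pL^{\beta-1}+d^{-1/2})^{\beta},&p\text{ non-even}.\end{cases}$$

**Theorem 3 (tolerant testing).** For all $d\ge d_*(p,\alpha)$ and all $r\ge0$,

$$R_*(d,r)^p-r^p\asymp\Gamma(d,r\wedge h_d)^p+d^{-1/\bar p}r^{p-1},$$

with constants depending only on $p$ and $\alpha$.

The new content of Theorem 3 is that it covers every non-even $p$ and every radius with no logarithmic gap.

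**Sources of ideas.** Testing level by level comes from [7, 8]. Unbiased estimation of a trigonometric approximation, and moment-matching priors, come from [19]; see also [5]. The passage from confidence sets to tests is as in [3, 13].

**Notation.** For non-even $p$ put $\kappa=2\beta(1-\beta)/p$ and $\lambda=\beta q/p$. Then $0<\kappa<\lambda\le1$, and

$$p=k(1-\beta)+q\beta,\qquad p(1-\kappa)=k(1-\beta)+p\beta,\qquad \frac\kappa2=(1-\kappa)s_p=\frac{s_p}{2s_p+1}.$$

If $d\ge2$ and $r\le h_d$, then $L\le h_d^{-2}$. Hence, for non-even $p$ and $0<u\le1$,

$$\Gamma(d,r)\ge r^{1-\kappa}h_d^\kappa\ge r,\qquad \Gamma(d,ur)\ge u^{1-\kappa}\Gamma(d,r),\qquad\Gamma(d,h_d)\asymp h_d.\tag{3}$$

Also, $\Gamma$ is nonincreasing in $d$. We write $Z$ for a standard normal variable, $\phi$ for its density and $H_i$ for the monic Hermite polynomials, so that $\mathbb EH_i(x+Z)=x^i$. In Sections 3 and 4, constants depend only on $p$ unless stated otherwise.

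## 3. Upper bounds in $\mathbb R^d$

Suppose $g$ has polynomial growth and $F(x)=\mathbb Eg(x+Z)$. Then $F^{(i)}(x)=\mathbb E[g(x+Z)H_i(Z)]$, so Parseval's identity gives

$$\operatorname{Var}g(x+Z)=\sum_{i\ge1}F^{(i)}(x)^2/i!.\tag{4}$$

**Lemma 1.** Let $p$ be non-even and $T\ge1$. There are smooth functions $\Phi_T,\Psi_T$ on $\mathbb R$ with

$$c\min\{|x|^p,T^{q-p}|x|^q\}\le\Phi_T(x)\le|x|^p,\qquad \big|\Psi_T(x)-|x|^p\big|\le CT^{-p}.$$

For each $F\in\{\Phi_T,\Psi_T\}$ there is a continuous $\hat F$ with $\mathbb E\hat F(x+Z)=F(x)$ and

$$\operatorname{Var}\hat F(x+Z)\le C\big(e^{T^2}+|x|^{2p-2}\mathbf 1_{|x|>1}\big).$$

*Proof.* Let

$$E(y)=(-1)^{k/2+1}\Big(\cos y-\sum_{i=0}^{k/2}\frac{(-1)^iy^{2i}}{(2i)!}\Big).$$

Then $E^{(k)}(y)=1-\cos y$, and the lower derivatives vanish at $0$. By integration, $E\ge0$, $E(y)\ge cy^q$ on $[-1,1]$, and

$$|E^{(i)}(y)|\le2\min\{|y|^{q-i},|y|^{k-i}\}\qquad(0\le i\le k).\tag{5}$$

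Since $k<p<q$, the number $c_p^{-1}=\int_0^\infty E(y)y^{-p-1}dy$ is positive and finite. Define

$$\Phi_T(x)=c_p\int_0^TE(ux)u^{-p-1}du=c_p|x|^p\int_0^{T|x|}E(y)y^{-p-1}dy,$$

$$\Psi_T(x)=|x|^p-(-1)^{k/2+1}c_p\int_T^\infty\cos(ux)\,u^{-p-1}du.$$

The pointwise bounds follow. Moreover, $\Psi_T-\Phi_T$ is a polynomial of degree at most $k$ whose coefficients are bounded uniformly in $T\ge1$. Hermite polynomials estimate it without bias and, by (4), with the required variance. So it suffices to treat $\Phi_T$.

An unbiased estimator of $E(ux)$ from $X=x+Z$ is

$$\hat E_u(X)=(-1)^{k/2+1}\Big(e^{u^2/2}\cos uX-\sum_{i=0}^{k/2}\frac{(-1)^iu^{2i}H_{2i}(X)}{(2i)!}\Big).$$

The bracket is the Taylor remainder of order $q$ of $u\mapsto e^{u^2/2}\cos uX$. Thus $|\hat E_u(X)|\le C_Tu^q(1+|X|)^q$ for $0\le u\le T$. Therefore $\hat\Phi_T=c_p\int_0^T\hat E_u\,u^{-p-1}du$ is continuous, unbiased and of polynomial growth.

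To apply (4), we bound $\Phi_T^{(i)}(x)=c_p\int_0^TE^{(i)}(ux)u^{i-p-1}du$.

* For $1\le i\le k$, (5) gives $|\Phi_T^{(i)}(x)|\le C|x|^{p-i}$.
* For $i=k+1$ we have $E^{(i)}=\sin$. If $|x|\le1$, the integral is $O(T^{q-p})$. If $|x|>1$, it is $O(|x|^{p-k-1})$, because $\int_0^vy^{k-p}\sin y\,dy$ is bounded in $v$.
* For $i\ge q$ we have $|E^{(i)}|\le1$, so $|\Phi_T^{(i)}|\le CT^i$.

Summing in (4) gives the variance bound. ∎

For non-even $p$ put

$$P(\theta)=d^{-1}\sum_i\theta_i^k,\qquad S_T(\theta)=d^{-1}\sum_i\Phi_T(\theta_i).$$

Let $\hat P$ and $\hat S_T$ be the averages of $H_k(X_i)$ and $\hat\Phi_T(X_i)$. Let $\hat M$ be the average of $\hat\Psi_T(X_i)$ with $T^2=1+\frac12\log d$. Its bias for $|\theta|_p^p$ is at most $C_0h_d^p$. Put $e_d(A)=C_0h_d^p+Ad^{-1/4}$.

For even $p$, let $\hat M$ be the average of $H_p(X_i)$ and put $e_d(A)=Ad^{-1/2}$.

For $A\ge1$, say that $\theta$ ***$A$-fits*** $X$ if

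$$\big|\hat M-|\theta|_p^p\big|\le e_d(A)+Ad^{-1/\bar p}|\theta|_p^{p-1}\tag{F1}$$

and, when $p$ is non-even, also

$$|\hat P-P(\theta)|\le\tfrac12P(\theta)+A^pd^{-1/2},\tag{F2}$$

$$|\hat S_T-S_T(\theta)|\le\tfrac12S_T(\theta)+A^pe^{T^2}d^{-1/2}\quad\text{for all integers }T\ge1.\tag{F3}$$

These conditions are closed in $(\theta,X)$ and become weaker as $A$ increases.

**Lemma 2.** For every $\theta$, $\mathbb P_\theta(\theta\text{ does not }A\text{-fit }X)\le C/A^2$.

*Proof.* For $u\ge1$ and $I\subset\{1,\dots,d\}$,

$$d^{-1}\Big(\sum_{i\in I}|\theta_i|^{2u-2}\Big)^{1/2}\le d^{-1/\max(u,2)}\Big(d^{-1}\sum_{i\in I}|\theta_i|^u\Big)^{1-1/u}.$$

This is Jensen's inequality for $u\le2$ and the monotonicity of sequence norms for $u\ge2$. Combine it with Lemma 1, with (4), and with the bound $|x|^p\le C\Phi_T(x)$ for $|x|>1$. The standard deviations then satisfy

$$A\operatorname{sd}(\hat M)\lesssim e+Ad^{-1/\bar p}|\theta|_p^{p-1},$$

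where $e=Ad^{-1/2}$ for even $p$ and $e=Ad^{-1/4}$ otherwise, and

$$\operatorname{sd}(\hat S_T)\lesssim e^{T^2/2}d^{-1/2}+d^{-1/\bar p}S_T^{1-1/p},\qquad \operatorname{sd}(\hat P)\lesssim d^{-1/2}+d^{-1/k}P^{1-1/k}\quad(k\ge2).$$

For $k=0$ we have $\hat P=P=1$. The inequality $yS^{1-1/u}\le S+y^u$ and $p/\bar p\ge1/2$ give

$$AT\operatorname{sd}(\hat S_T)\lesssim S_T+A^pe^{T^2}d^{-1/2},\qquad A\operatorname{sd}(\hat P)\lesssim P+A^pd^{-1/2}.$$

Apply Chebyshev's inequality and use $\sum_TT^{-2}<\infty$. ∎

**Lemma 3.** Suppose that $\theta$ and $\theta'$ both $A$-fit the same $X$, and that $|\theta'|_p\le r$.

**(a)** We have $|\theta|_p^p-r^p\le2e_d(A)+2Ad^{-1/\bar p}|\theta|_p^{p-1}$. Consequently

$$(|\theta|_p-r)_+\le(4e_d(A))^{1/p}+4Ad^{-1/\bar p}.$$

**(b)** Let $p$ be non-even and $\delta=A^{2p}d^{-1/2}$. Then $\theta=\theta^\sharp+\theta^\flat$, where

$$|\theta^\sharp|_p^p\lesssim r^p+\delta,\qquad P(\theta^\flat)\lesssim r^k+\delta,\qquad|\theta^\flat|_q^q\lesssim r^pL^{\beta-1}+\delta .$$

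Consequently

$$|\theta|_p^p\lesssim r^p+(r^k+\delta)^{1-\beta}(r^pL^{\beta-1}+\delta)^\beta.\tag{6}$$

*Proof.* (a) We may assume $R=|\theta|_p>r$. The first claim follows from (F1). Since $R^p-r^p\ge R^{p-1}(R-r)$, either $R^{p-1}(R-r)\le4e_d(A)$ or $R-r\le4Ad^{-1/\bar p}$. This gives the second claim.

(b) Put $x=\sqrt d\,r^p$ and $T=\lfloor\log^{1/2}(e+\sqrt x)\rfloor$, so that $T^2\asymp L$. Since $P(\theta')\le r^k$ and $S_T(\theta')\le r^p$, conditions (F2) and (F3) give

$$P(\theta)\le3r^k+4\delta,\qquad S_T(\theta)\le3r^p+4A^p(e+\sqrt x)d^{-1/2}\lesssim r^p+\delta .$$

The last step uses $A^p\sqrt x\le x+A^{2p}$.

Let $\theta^\flat$ retain the coordinates with $|\theta_i|\le1/T$. Lemma 1 gives $|\theta^\sharp|_p^p\lesssim S_T(\theta)$ and $|\theta^\flat|_q^q\lesssim T^{p-q}S_T(\theta)$, where $T^{p-q}\asymp L^{\beta-1}\le1$. Finally, (6) follows from Hölder's inequality $|\theta^\flat|_p^p\le P(\theta^\flat)^{1-\beta}|\theta^\flat|_q^{q\beta}$. ∎

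## 4. Lower bounds in $\mathbb R^d$

We start from a discrete signed measure whose moments of order below $q$ vanish. Subtracting a smoothed copy then suppresses its low frequencies, at a small cost in the $p$-th moment. Write $\bar\delta_x=(\delta_x+\delta_{-x})/2$.

**Lemma 4.** Let $p$ be non-even, $d\ge2$, $0\le r\le h_d$ and $r^k>d^{-1/2}$. For $0<\epsilon\le\epsilon_0(p)$ there are $a>0$ and symmetric probability measures $\nu_0,\nu_1$ on $\mathbb R$ such that, with $w=\epsilon(r/a)^k$:

1. $\nu_1\{-a,a\}=w$, $\ wa^p\asymp\epsilon\,\Gamma(d,r)^p$ and $dw\gtrsim\epsilon\sqrt d$;
2. $\int(|x|^p+|x|^{2p})\,d\nu_0+\int_{|x|\ne a}(|x|^p+|x|^{2p})\,d\nu_1\le C\epsilon r^p$;
3. $d\,\chi^2(\nu_1*\phi\,\|\,\nu_0*\phi)\le C\epsilon^2e^{-L/4}$.

*Proof.* **Parameters.** Put

$$(Q,T)=\begin{cases}(d^{-1/2},\,0),&r^p\le d^{-1/2},\\ (r^pL^{\beta-1},\,3\sqrt L),&r^p>d^{-1/2},\end{cases}\qquad a=(Q/r^k)^{1/2}.$$

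In the first case $r^{2\beta}\le a^2<1$. In the second, $a=r^\beta(L^{-1/2})^{1-\beta}$ and $r\le L^{-1/2}$. So in both cases $r\le a\le1$ and $aT\le3$. Also,

$$Q\asymp r^pL^{\beta-1}+d^{-1/2},\qquad wa^q=\epsilon Q,\qquad wa^p=\epsilon r^{k(1-\beta)}Q^\beta.$$

This gives the two estimates in claim 1.

**The discrete measure.** Let $x_i=ir/q$ for $0\le i\le k/2$, and let $\ell_i$ be the Lagrange basis polynomials for the nodes $x_i^2$. Put

$$\mu_0=w\Big(\bar\delta_a-\sum_i\ell_i(a^2)\bar\delta_{x_i}\Big).$$

By interpolation and symmetry, $\mu_0$ annihilates all polynomials of degree less than $q$. Since $w|\ell_i(a^2)|\le C\epsilon$ and $r^q\le Q$,

$$\int|y|^q\,|\mu_0|(dy)\le C\epsilon Q.\tag{7}$$

**The smoothed copy.** Fix a real even Schwartz function $K$ whose Fourier transform satisfies $0\le\hat K\le1$ and $\hat K=1$ on $[-1,1]$. Put

$$K_T(x)=TK(Tx)e^{-x^2},\qquad v=\mu_0*K_T,\qquad\mu=\mu_0-v(x)\,dx .$$

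If $T=0$ then $v=0$. Otherwise $|K_T^{(q)}(x)|\le CT^{q+1}(1+T|x|)^{-2p-2}$. Taylor's formula, (7) and $aT\le3$ then give

$$|v(x)|\le C\epsilon QT^{q+1}(1+T|x|)^{-2p-2}.$$

Using $Q\le a^q$ and $QT^{q-p}\le9r^p$, we obtain

$$\int|v|\le C\epsilon,\qquad\int(|x|^p+|x|^{2p})|v|\le C\epsilon r^p.$$

The measure $\mu$ is symmetric, has total mass $0$, and has total variation at most $C\epsilon\le1/2$. Define

$$\nu_1=\mu_++(1-\mu_+(\mathbb R))\delta_0,\qquad\nu_0=\mu_-+(1-\mu_-(\mathbb R))\delta_0 .$$

Since $x_i\le r/2<a$, claims 1 and 2 hold.

**The divergence.** We have $\nu_1-\nu_0=\mu$ and $\nu_0*\phi\ge\phi/2$. Write $\mathcal M_\mu(z)=\int e^{zx}\mu(dx)$. Let $\xi$ have density $\pi^{-1}e^{-|z|^2}$ on $\mathbb C$, so that $\mathbb Ee^{x\xi+y\bar\xi}=e^{xy}$. Then

$$\chi^2\le2\int\frac{(\mu*\phi)^2}\phi=2\iint e^{xy}\mu(dx)\mu(dy)=2\,\mathbb E|\mathcal M_\mu(\xi)|^2 .$$

Fubini's theorem applies because $\int e^{x^2/2}|\mu|(dx)<\infty$.

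Now $\mathcal M_\mu=\mathcal M_{\mu_0}(1-\mathcal M_{K_T})$. By (7) and the vanishing moments,

$$|\mathcal M_{\mu_0}(z)|\le C\epsilon Q|z|^qe^{|z|}.$$

For $T>0$, Fourier inversion gives

$$1-\mathcal M_{K_T}(z)=\frac1{2\sqrt\pi}\int\big(1-\hat K(u/T)\big)e^{(z+\mathrm iu)^2/4}du .$$

The integrand vanishes for $|u|\le T$, and $|e^{(z+\mathrm iu)^2/4}|\le e^{|z|^2/4-u^2/8}$. Therefore

$$|1-\mathcal M_{K_T}(z)|\le Ce^{|z|^2/4-T^2/8},$$

which is also true for $T=0$. Since $\mathbb E|\xi|^{2q}e^{2|\xi|+|\xi|^2/2}<\infty$, we get

$$d\chi^2\le C\epsilon^2dQ^2e^{-T^2/4}.$$

In the first case $dQ^2=1$ and $L\le\log(e+1)$. In the second, $dQ^2\le e^{2L}$ and $T^2=9L$. Claim 3 follows in both. ∎

**Lemma 5.** Let $p\ge1$ and $\eta\in(0,1)$. There are $c,C,d_*$, depending only on $p$ and $\eta$, with the following property. For $d\ge d_*$, $0\le r\le h_d$ and $0<R\le c\,\Gamma(d,r)$, there are priors on $\mathbb R^d$ with

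$$\pi_0(|\theta|_p\le r)\ge1-\eta,\qquad\pi_1(R\le|\theta|_p\le CR)\ge1-\eta,$$

whose induced laws of $X$ are within $\eta$ in total variation. Hence every test between these two parameter sets has total error at least $1-3\eta$.

*Proof.* It suffices to treat $R=c\Gamma$. Indeed, multiplying $\theta$ by $u\le1$ corresponds to the randomisation $X\mapsto uX+\sqrt{1-u^2}\,N(0,I_d)$, which cannot increase total variation.

Take $\pi_i=\nu_i^{\otimes d}$, with $\nu_i$ chosen as follows. If $p$ is even or $r^k\le d^{-1/2}$, then $\Gamma^p\asymp d^{-1/2}$. In that case use

$$a=1,\qquad w=\epsilon d^{-1/2},\qquad\nu_0=\delta_0,\qquad\nu_1=(1-w)\delta_0+w\bar\delta_1,$$

for which $d\chi^2=\epsilon^2(\cosh1-1)$. Otherwise use Lemma 4.

The squared total variation is at most $e^{d\chi^2}-1\le C\epsilon^2$. In the case of Lemma 4, Markov's inequality gives the following with probability at least $1-C\epsilon$: under $\pi_0$ we have $|\theta|_p\le r$, and under $\pi_1$ the coordinates other than $\pm a$ contribute at most $r^p\le\Gamma^p$ to $|\theta|_p^p$. In the other case these quantities vanish.

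Under $\pi_1$, the number of coordinates equal to $\pm a$ lies in $[dw/2,2dw]$ with probability at least $1-4/(dw)$. On these events, $\epsilon\Gamma^p\lesssim|\theta|_p^p\lesssim\Gamma^p$. Choose $\epsilon$ small, and then $d_*$ large. ∎

From now on fix $\eta<(1-\alpha)/3$.

## 5. Proof of Theorem 3

**Upper bound.** Accept if and only if some $\theta'$ with $|\theta'|_p\le r$ $A$-fits $X$. Take $A$ so large that the probability in Lemma 2 is at most $\alpha/2$. It remains to bound $R=|\theta|_p$ under the hypotheses of Lemma 3.

If $p$ is non-even and $r\le h_d$, then (6) and (3) give $R^p\lesssim\Gamma(d,r)^p$.

In all other cases $e_d(A)\asymp\Gamma(d,r\wedge h_d)^p$. If $R\le2r$, Lemma 3(a) is the required bound. If $R>2r$, it gives $R^p\lesssim e_d(A)+d^{-1/\bar p}R^{p-1}$. Hence $R^p\lesssim e_d(A)+d^{-p/\bar p}\lesssim e_d(A)$.

**Lower bound, second term.** Let $v=(1,\dots,1)$ if $p\le2$, and $v=(d^{1/p},0,\dots,0)$ if $p>2$. Then $|v|_p=1$. The points $rv$ and $(r+\eta d^{-1/\bar p})v$ are at Euclidean distance $\eta$, so their laws are within $\eta$ in total variation. Hence $R_*^p-r^p\ge\eta d^{-1/\bar p}r^{p-1}$.

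**Lower bound, first term.** Put $u=r\wedge h_d$. Let $r'=0$ if $p$ is even, and $r'=\epsilon u$ otherwise. Apply Lemma 5 to the first $d-1$ coordinates, with null radius $r'$ and $R=c\,\Gamma(d-1,r')$. Fix the last coordinate by $|\theta_d|^p=dr^p-(d-1)r'^p$. This shows that

$$R_*^p-r^p\ge\tfrac{d-1}d\,(R^p-r'^p).$$

For even $p$ we are done. For non-even $p$, (3) gives $R\ge c\epsilon^{1-\kappa}\Gamma(d,u)$ and $r'\le\epsilon\,\Gamma(d,u)$. A small fixed $\epsilon$ makes $R\ge2r'$, which completes the proof. ∎

## 6. Proof of Theorem 1

Constants may now depend on $p,s,t,B,\alpha$ and the basis. Put $N=n\log n$.

### 6.1 Level quantities

Let $f_l$ be the level-$l$ part of $f$, and let $\theta_l=\theta_l(f)=\sqrt n\,(a_{li})_i$. The vectors $X_l=\sqrt n\,(\int\psi_{li}\,dY)_i$ are independent, with laws $N(\theta_l,I_{d_l})$. Set

$$\sigma_l=2^{l(1/2-1/p)}d_l^{1/p}n^{-1/2}\asymp(2^l/n)^{1/2},\qquad r_l=B2^{-ls}/\sigma_l,\qquad L_l=L(d_l,r_l).$$

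Then $f\in\Sigma(s)$ if and only if $|\theta_l|_p\le r_l$ for all $l$. By (W1) and Hölder's inequality,

$$\|f_l\|_u\lesssim\sigma_l|\theta_l|_u\lesssim\|f\|_u\qquad(1\le u<\infty).\tag{8}$$

In particular $\|f-\Pi_Jf\|_p\lesssim2^{-Jt}$ on $\Sigma(t)$, and the balls are compact in $L_p$.

Define the following sequences, the first two for non-even $p$ only:

$$\begin{aligned}G_1(l)&=2^{-ls(1-\kappa)}(2^l/n)^{\kappa/2}&&\asymp\sigma_l\big(r_l^{k(1-\beta)}r_l^{p\beta}\big)^{1/p},\\ G_2(l)&=2^{-ls(1-\lambda)}(2^{l(1-1/q)}/n)^{\lambda/2}&&\asymp\sigma_l\big(r_l^{k(1-\beta)}d_l^{-\beta/2}\big)^{1/p},\\ G_3(l)&=(2^{l(1-1/p)}/n)^{1/2}&&\asymp\sigma_ld_l^{-1/(2p)}.\end{aligned}$$

Direct calculation gives $G_1(l)=n^{-\kappa/2}2^{l(1-\kappa)(s_p-s)}$ and

$$2^{lt}G_1(l)=\Big(\frac{2^{lD_1}}n\Big)^{\kappa/2},\quad2^{lt}G_2(l)=\Big(\frac{2^{lD_2}}n\Big)^{\lambda/2},\quad2^{lt}G_3(l)=\Big(\frac{2^{lD_3}}n\Big)^{1/2},\tag{9}$$

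where

$$D_1=2t+1-\frac{s-t}{s_p},\qquad D_2=2t+1-\frac{1+\omega(s-t)}q,\qquad D_3=2t+1-\frac1p .$$

Put $D=2t+1-\zeta$. It equals $\max(D_2,D_3)$ for non-even $p$ and $D_3$ for even $p$.

For non-even $p$, let $D_0=2s+1-1/p$. We shall use the identities

$$\kappa(D_1-D_0)=\lambda(D_2-D_0)=2(t-s)+\kappa/p,\qquad sD_1-t(2s+1)=(s-t)(1-s/s_p).\tag{10}$$

The second shows that $\varepsilon_n\ge N^{-s/(2s+1)}$ in all three cases.

Finally, for non-even $p$, put

$$j=\Big\lfloor\frac{\log_2N}{2s+1}\Big\rfloor,\qquad m=\Big\lfloor\frac{\log_2n}{D_0}\Big\rfloor,\qquad\tilde G_1(l)=G_1(l)L_l^{-\kappa/2}.$$

We have $\sqrt{d_l}\,r_l^p\asymp2^{(m-l)pD_0/2}$ and $m-j\asymp\log n$. Therefore

$$L_l\asymp1+(m-l)_+,\qquad G_1(l)\lesssim G_2(l)\ \ (l\ge m),\qquad\tilde G_1(j)\asymp2^{-js}\lesssim\rho_n.\tag{11}$$

### 6.2 Upper bound

Call $f$ ***$J$-compatible*** if $\theta_l(f)$ $A(1+J-l)$-fits $X_l$ for every $l\le J$. By Lemma 2 we can fix $A=A(p,\alpha)$ such that

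$$\mathbb P_f(f\text{ is }J\text{-compatible})\ge1-\alpha/2\quad\text{for all }f\text{ and }J.\tag{12}$$

The event that a given compact set contains a $J$-compatible function is closed in $(X_0,\dots,X_J)$, hence measurable.

**Lemma 6.** Let $J=J_n$ be the least integer with $2^{-Jt}\le\rho_n$. Suppose that some element of $\Sigma(s)$ is $J$-compatible. Then every $J'$-compatible $f$ with $J'\le J$ satisfies

$$\operatorname{dist}_p(\Pi_{J'}f,\Sigma(s))\le C\rho_n .$$

If $t>s_p$, this holds uniformly for $s$ in bounded subsets of $(t,\infty)$.

*Proof.* Lemma 3 applies at each level $l\le J'$, with radius $r_l$ and $A_l=A(1+J-l)$. Since $\rho_n\ge n^{-t/D}$, we have $2^{JD}\lesssim n$. So $J\lesssim\log n$, and (9) gives

$$G_2(J),\,G_3(J)\lesssim2^{-Jt}\le\rho_n.\tag{13}$$

Shrinking $\theta_l$ radially into the ball of radius $r_l$ changes the function by at most $C\sigma_l(|\theta_l|_p-r_l)_+$ in $L_p$.

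If $p$ is even, shrink every level. By Lemma 3(a), the total change is at most $C\sum_{l\le J}A_lG_3(l)\lesssim G_3(J)\lesssim\rho_n$.

Now let $p$ be non-even. Shrink the levels $l\le j$ of $\Pi_{J'}f$ and delete the others. By Lemma 3(a), the shrinking costs at most

$$C\sum_{l\le j}\sigma_l\big(h_{d_l}+d_l^{-1/(4p)}\log n\big)\lesssim\sigma_j(\log n)^{-1/2}\asymp2^{-js}\lesssim\rho_n .$$

It remains to bound $\|\sum_{j<l\le J'}f_l\|_p$, and we may assume $J'>j$. Put $\delta_l=A_l^{2p}d_l^{-1/2}$. Expand the product in (6), and use $\delta^{1-\beta}r^{p\beta}\le\delta+r^p$ and (11). This gives

$$\|f_l\|_p\lesssim2^{-ls}+A_l^2\big(G_2(l)+G_3(l)\big)+\tilde G_1(l)\mathbf 1_{l\le m}.\tag{14}$$

The first term sums to $O(2^{-js})$ over $l>j$.

For $i=2,3$, the relation $2^j/n\asymp2^{-2js}\log n$ gives $G_i(j)\le n^{-c}\rho_n$. The function $\log G_i(l)$ is affine in $l$, and $J-j\lesssim\log n$. Interpolating with (13) gives

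$$G_i(l)\lesssim\rho_n2^{-c'(J-l)}\qquad(j\le l\le J).\tag{15}$$

So the second term of (14) sums to $O(\rho_n)$. For the last term there are three cases.

**Case $s>s_p$.** For $j\le l\le m$ we have $1+m-j\le(1+m-l)(1+l-j)$. Hence

$$\tilde G_1(l)\lesssim\tilde G_1(j)\,(1+l-j)^{\kappa/2}\,2^{-(l-j)(1-\kappa)(s-s_p)},$$

and the sum is $O(\rho_n)$ by (11). All estimates so far are uniform for bounded $s>t$ when $t>s_p$. This proves the last assertion of the lemma.

**Case $s<s_p$.** Now $G_1$ increases geometrically, so the sum is $O(\tilde G_1(J\wedge m))$.

* If $m\le J$, this is $O(G_2(m))=O(\rho_n)$ by (11) and (15).
* If $J<m$ and $D_1\le D$, then (9) gives $G_1(J)\lesssim2^{-Jt}$.
* If $J<m$ and $D_1>D$, then $D_1>D_2$. By (10) and $\kappa<\lambda$, this forces $D_1>D_0$. Since $\rho_n\ge N^{-t/D_1}$, we have $2^{JD_1}\lesssim N$, and so $m-J\gtrsim\log n$. Thus $\tilde G_1(J)\lesssim2^{-Jt}(2^{JD_1}/N)^{\kappa/2}\lesssim\rho_n$.

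**Case $s=s_p$.** Here the triangle inequality loses a power of $\log n$, so we treat the levels together. Let

$$\Lambda=\{l:\ j<l\le J'\wedge m,\ \ \delta_l\le r_l^pL_l^{\beta-1}\}.$$

At the remaining levels $\tilde G_1(l)\lesssim A_l^2G_2(l)$, so they are covered by (15).

For $l\in\Lambda$ we have $r_l\le1$, and hence $\delta_l\le r_l^p\le r_l^k$. Lemma 3(b) and (8) give $f_l=f_l^\sharp+f_l^\flat$ with

$$\|f_l^\sharp\|_p\lesssim2^{-ls},\qquad\|f_l^\flat\|_k\lesssim2^{-ls}\ \ (\text{if }k\ge2),\qquad\|f_l^\flat\|_q^q\lesssim(nL_l)^{\beta-1}2^{lzq},$$

where $z=(1-\beta-sp)/q=sk(1-\beta)/(\beta q)$. The terms $f_l^\sharp$ sum to $O(2^{-js})$. By (11), $\sum_{l\in\Lambda}L_l^{\beta-1}\lesssim(\log n)^\beta$, so

$$\sum_{l\in\Lambda}2^{-lzq}\|f_l^\flat\|_q^q\lesssim N^{\beta-1}\log n.\tag{16}$$

If $k=0$, then $p<q=2$, $z=0$ and $\kappa=1-\beta$. Orthogonality and (16) give

$$\Big\|\sum_\Lambda f_l^\flat\Big\|_p\le\Big\|\sum_\Lambda f_l^\flat\Big\|_2\lesssim N^{-\kappa/2}(\log n)^{1/2}=\varepsilon_n.$$

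If $k\ge2$, we use the pointwise interpolation argument of Oru (see [2]). Put $U=\max_\Lambda2^{ls}|f_l^\flat|$ and $V=\max_\Lambda2^{-lz}|f_l^\flat|$. Since $s/(s+z)=\lambda$,

$$\sum_\Lambda|f_l^\flat|\le\sum_{l\in\mathbb Z}\min\{2^{-ls}U,\,2^{lz}V\}\lesssim U^{1-\lambda}V^\lambda .$$

We have $\int U^k\lesssim|\Lambda|\lesssim\log n$, and (16) bounds $\int V^q$. Hölder's inequality gives

$$\Big\|\sum_\Lambda f_l^\flat\Big\|_p^p\lesssim\Big(\int U^k\Big)^{1-\beta}\Big(\int V^q\Big)^\beta\lesssim N^{-\beta(1-\beta)}\log n=\varepsilon_n^p.\qquad∎$$

The test accepts if and only if some element of $\Sigma(s)$ is $J_n$-compatible. By (12), its type I error is at most $\alpha/2$. If it accepts and the true $f\in\Sigma(t)$ is $J_n$-compatible, then Lemma 6 and $\|f-\Pi_{J_n}f\|_p\lesssim\rho_n$ give $\operatorname{dist}_p(f,\Sigma(s))<C\rho_n$. So its type II error on $\tilde\Sigma(t,C\rho_n)$ is at most $\alpha/2$. Hence $\rho_n^*\lesssim\rho_n$.

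### 6.3 Lower bound

Let $l$ satisfy $d_l\ge d_*$ and $r_l\le h_{d_l}$. Apply Lemma 5 at level $l$, with all other levels zero and

$$R=c\min\{\Gamma(d_l,r_l),\,2^{-lt}/\sigma_l\}.$$

For small $c$, the alternatives with $|\theta_l|_p\le CR$ lie in $\Sigma(t)$. By (8), their distance from $\Sigma(s)$ is at least $c'\sigma_l(|\theta_l|_p-r_l)$. Therefore

$$\rho_n^*\ge c'\Big(c\min\{\sigma_l\Gamma(d_l,r_l),\,2^{-lt}\}-B2^{-ls}\Big).\tag{17}$$

For every $p$ we have $\sigma_l\Gamma(d_l,r_l)\gtrsim G_3(l)$. For non-even $p$ we also have $\sigma_l\Gamma(d_l,r_l)\gtrsim G_2(l)+G_1(l)h_{d_l}^\kappa$.

**The term $n^{-t/D}$.** Take $2^l\asymp n^{1/D}$. Since $D<2s+1$, the radius $r_l$ tends to $0$ polynomially in $n$, so (17) applies. By (9), the minimum in (17) is of order $2^{-lt}$, while $2^{-ls}=o(2^{-lt})$. So $\rho_n^*\gtrsim n^{-t/D}$. This finishes the proof for even $p$.

**The term $\varepsilon_n$ for $s<s_p$.** Take $2^l\asymp N^{1/D_1}$. Since $0<D_1<2s+1$, the same argument with $G_1$ gives $\rho_n^*\gtrsim N^{-t/D_1}$.

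**The term $\varepsilon_n$ for $s>s_p$.** Take $l=j+i$ with $i$ a fixed integer. For $n\ge n_0(i)$, with constants independent of $i$,

$$r_l/h_{d_l}\asymp2^{-i(s+1/2)},\qquad G_1(l)h_{d_l}^\kappa\asymp2^{i\kappa(s+1/2)}\,2^{-ls}.$$

Also $2^{-lt}/2^{-ls}\to\infty$. For $i$ large enough, (17) gives $\rho_n^*\gtrsim2^{-ls}\asymp\varepsilon_n$.

**The term $\varepsilon_n$ for $s=s_p$.** Fix $b>0$ with $1+2b<\min\{s/t,(2s+1)/D_0\}$. Put

$$\Lambda=\{l:(1+b)j\le l\le(1+2b)j\},\qquad\gamma_n=N^{-\kappa/2}\asymp2^{-js}.$$

Then $|\Lambda|\asymp\log n$. Uniformly over $l\in\Lambda$ we have $d_l^{-1/(2p)}<r_l\le h_{d_l}$, $L_l\asymp\log n$, and

$$\sigma_l\Gamma(d_l,r_l)\asymp\gamma_n,\qquad n^c2^{-ls}\le\gamma_n\le n^{-c}2^{-lt}.$$

At each level in $\Lambda$, draw the coordinates independently from the measures of Lemma 4, with atoms $\pm a_l$ of total weight $w_l$. Fix $\epsilon$ so that $C\epsilon\le1/2$ in claim 2. Take the levels independent, and set all other levels to zero. By claim 3, the total variation between the two laws of the data is at most $C\sum_\Lambda e^{-L_l/8}=o(1)$.

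By claims 1 and 2 and Chebyshev's inequality, the following statements fail at level $l$ with probability $O(d_l^{-1/2})$. So they hold at all levels in $\Lambda$ with probability $1-o(1)$.

* Under the null prior, $|\theta_l|_p\le r_l$.
* Under the alternative prior, between $d_lw_l/2$ and $2d_lw_l$ coordinates equal $\pm a_l$, and the others contribute at most $r_l^p$ to $|\theta_l|_p^p$.

In the first case $f\in\Sigma(s)$. In the second, $\sigma_l|\theta_l|_p\asymp\gamma_n$ on $\Lambda$, so $f\in\Sigma(t)$. It remains to show that $\operatorname{dist}_p(f,\Sigma(s))\gtrsim|\Lambda|^{1/\bar p}\gamma_n\asymp\varepsilon_n$ with probability at least $1-\eta-o(1)$ under the alternative prior.

Suppose $p>2$. The map $g\mapsto(2^{l/2}\langle g,\psi_{li}\rangle)_{l,i}$, into sequences with weights $2^{-l}$, is bounded from $L_2$ to $\ell_2$ and from $L_\infty$ to $\ell_\infty$. The Riesz–Thorin theorem gives $\sum_l\sigma_l^p|\theta_l(g)|_p^p\lesssim\|g\|_p^p$. Hence

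$$\operatorname{dist}_p(f,\Sigma(s))^p\gtrsim\sum_\Lambda\sigma_l^p(|\theta_l|_p-r_l)_+^p\gtrsim|\Lambda|\gamma_n^p .$$

Suppose $p<2$. Then $w_l=\epsilon$ and $\sigma_la_l\asymp\gamma_n$. Let $f^\circ$ retain only the coordinates equal to $\pm a_l$. On the event above,

$$\|f-f^\circ\|_p=o(\gamma_n),\qquad\|f^\circ\|_2^2\asymp|\Lambda|\gamma_n^2 .$$

The coefficients of $f^\circ$ are independent and symmetric. So (W1) gives, for each $x$,

$$\mathbb Ef^\circ(x)^4\le3\Big(\sum_{l\in\Lambda}\sum_i\frac{a_l^2}n\psi_{li}(x)^2\Big)^2\lesssim|\Lambda|^2\gamma_n^4 .$$

By the Markov and Hölder inequalities, with probability at least $1-\eta-o(1)$,

$$\|f^\circ\|_p\ge\|f^\circ\|_1\ge\|f^\circ\|_2^3/\|f^\circ\|_4^2\gtrsim|\Lambda|^{1/2}\gamma_n .$$

Finally, $\Pi_jf=0$. So (W2) gives, for every $g\in\Sigma(s)$,

$$\|f\|_p\le\|(I-\Pi_j)(f-g)\|_p+\|g-\Pi_jg\|_p\lesssim\|f-g\|_p+\gamma_n .$$

Since $|\Lambda|\to\infty$, the required distance bound follows. This proves Theorem 1. ∎

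## 7. Proof of Theorem 2

Let $\hat f_u=n^{-1/2}\sum_{l\le u}\sum_iX_{li}\psi_{li}$. By Chebyshev's inequality and $\sum_ld_l^{-1}<\infty$, we have $\sup_l|X_l-\theta_l|_p\le C$ with probability at least $1-\alpha/2$. On this event,

$$\|\hat f_u-\Pi_uf\|_p\lesssim(2^u/n)^{1/2}\quad\text{for all integers }u\ge0.\tag{18}$$

**(a) Construction.** We build an upper confidence bound for the oracle risk

$$\tau(g)=\min_{u\in\{0,1,\dots\}}\big\{(2^u/n)^{1/2}+\|g-\Pi_ug\|_p\big\}.$$

By (W2), $\tau$ is Lipschitz on $L_p$, uniformly in $n$. Also $\tau\lesssim n^{-s/(2s+1)}$ on $\Sigma(s)$, uniformly for bounded $s\ge t$. Fix $C_1$ such that

$$|\tau(g)-\tau(\Pi_Jg)|\le C_12^{-Jt}\qquad(g\in\Sigma(t),\ J\ge0),$$

and define the compact sets

$$\mathcal K_J=\{g\in\Sigma(t):\tau(g)\ge2C_12^{-Jt}\}.$$

Let $\hat J$ be the least $J\ge0$ such that $\mathcal K_J$ contains a $J$-compatible function. Put $\hat\tau=2C_12^{-(\hat J-1)t}$, with $\hat J=\infty$ and $\hat\tau=0$ if there is no such $J$. Let $\hat u$ be the largest integer $u\ge0$ with $(2^u/n)^{1/2}\le\hat\tau$, or $0$ if there is none.

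Let $C_n$ be the $L_p$ ball with centre $\hat f_{\hat u}$ and radius $C_2\hat\tau$. Nothing in this construction depends on $s$.

*Coverage.* Let $f\in\Sigma(t)$, and let $J(f)$ be the least $J$ with $f\in\mathcal K_J$. It is finite because $\tau(f)\ge n^{-1/2}$. It is at least $1$ for large $n$, uniformly in $f$.

If $f$ is $J(f)$-compatible, then $\hat J\le J(f)$, and so $\hat\tau\ge\tau(f)$. A minimiser $u^*$ in the definition of $\tau(f)$ then satisfies $u^*\le\hat u$. By (W2),

$$\|f-\Pi_{\hat u}f\|_p=\|(I-\Pi_{\hat u})(f-\Pi_{u^*}f)\|_p\lesssim\hat\tau .$$

Together with (12) and (18), this gives coverage at least $1-\alpha$ for large $C_2$.

*Radius.* If $\hat J<\infty$, then $\mathcal K_{\hat J}$ is nonempty. So always $\hat\tau\lesssim\sup_{\Sigma(t)}\tau\lesssim n^{-t/(2t+1)}$.

Now let $f\in\Sigma(s)$ be $J_n$-compatible, which has probability at least $1-\alpha/2$. If $\hat J>J_n$, then $\hat\tau\lesssim\rho_n$. Otherwise take a $\hat J$-compatible $g\in\mathcal K_{\hat J}$. Lemma 6 and the Lipschitz property give

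$$C_12^{-\hat Jt}\le\tau(\Pi_{\hat J}g)\lesssim n^{-s/(2s+1)}+\rho_n ,$$

which is the claimed bound.

*Optimality.* Suppose that $C_n$ is honest over $\Sigma(t)$, and that $|C_n|\le R$ with probability at least $1-\alpha$ on $\Sigma(s)$. Consider the test

$$\text{accept}\iff|C_n|\le R\ \text{ and }\ C_n\cap\Sigma(s)\ne\emptyset.\tag{19}$$

Its type I error is at most $2\alpha$. Its type II error on $\tilde\Sigma(t,3R)$ is at most $\alpha$. Theorem 1 at level $3\alpha<1$ gives $R\gtrsim\rho_n$.

Next take $2^l\asymp n^{1/(2s+1)}$. The Varshamov–Gilbert lemma gives at least $2^{d_l/8}$ vectors $\theta_l\in\{0,\epsilon\}^{d_l}$ at mutual Hamming distance at least $d_l/8$. For small $\epsilon$, the corresponding functions lie in $\Sigma(s)$. They are $c\epsilon\sigma_l$-separated by (8), and their Kullback–Leibler divergences are at most $\epsilon^2d_l/2$.

If $2R<c\epsilon\sigma_l$, then $C_n$ identifies the true one of these functions with probability at least $1-2\alpha>1/3$. For small $\epsilon$ this contradicts Fano's inequality. So $R\gtrsim n^{-s/(2s+1)}$.

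**(b)** By (a), adaptation for $\{t,s\}$ is possible if and only if $\rho_n\lesssim n^{-s/(2s+1)}$.

The first term of $\rho_n$ satisfies this bound if and only if $s-t\le s\zeta$. By the definition of $\zeta$, this is equivalent to $(s-t)p_s\le s$.

For non-even $p$, the term $\varepsilon_n$ satisfies the bound when $s>s_p$. When $s=s_p$, the ratio $\varepsilon_n/n^{-s/(2s+1)}$ equals $(\log n)^{1/\bar p-\kappa/2}$. It diverges because $\kappa/2\le1/(4p)<1/\bar p$. When $s<s_p$, the ratio diverges polynomially by (10). This proves the criterion (2).

For the interval $[t,s]$, note that $u\mapsto u(1-1/p_u)$ is continuous and nondecreasing. This is clear where $p_u$ is constant. Elsewhere $k\ge2$ and $p_u=q-\omega u>p$, and the derivative is $1-q/p_u^2>0$.

So if (2) holds and $t>s_p$, then $\rho_n(u,t)\le2n^{-u/(2u+1)}$ for every $u\in(t,s]$, where $\rho_n(u,t)$ denotes $\rho_n$ with $u$ in place of $s$. The radius bound in (a) is uniform in $u$ by the last assertion of Lemma 6.

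**(c)** Apply the test of Theorem 1 at level $\alpha/2$. If it accepts, report the ball of radius $Cn^{-s/(2s+1)}$ around $\hat f_u$, where $2^u\asymp n^{1/(2s+1)}$. Otherwise report the corresponding ball with $t$ in place of $s$.

On the event (18), both balls contain $f$ if $f\in\Sigma(s)$, and the second contains $f$ if $f\in\Sigma(t)$. So the reported set is honest and adaptive over $\Sigma(s)\cup\tilde\Sigma(t,C\rho_n)$.

Conversely, if (2) fails, the proof of (b) shows that $n^{-s/(2s+1)}=o(\rho_n)$. An honest adaptive set over $\Sigma(s)\cup\tilde\Sigma(t,c\rho_n)$ would then give, through (19), a test with total error at most $3\alpha$ at separation $c\rho_n$. For small $c$ this contradicts Theorem 1. ∎
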